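\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\card}{card}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Singular values of commutators]{Singular values of commutators and Hankel operators on the weighted Bergman space $L^2_a(\B,dv_\gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_\gamma$ be the weighted Bergman projection of the unit ball. For an arbitrary symbol $f$, we determine all singular values of the Hankel operator $H_f$ and of the commutator $[M_f,P_\gamma]$, up to constant factors in the size and in the index. The formula is an analogue of the Adamyan--Arov--Krein theorem, and it decides membership in every ideal of compact operators. As an application, we show that the local mean oscillation criterion is valid for an ideal if and only if the ideal is closed under $T\mapsto T\oplus\frac12T\oplus\frac14T\oplus\cdots$. We also obtain the Schatten $p$ class criterion for all $0<p<\infty$ on domains with bounded intrinsic geometry.
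\end{abstract}

\maketitle

\section{Introduction}

Write $\B$ for the open unit ball of $\C^n$, put $z\cdot w=\sum z_i\overline{w_i}$, and normalize the volume measure $dv$ so that $v(\B)=1$. For $\gamma>-1$, consider the probability measure $dv_\gamma=c_\gamma(1-|z|^2)^\gamma dv$. We abbreviate $L^2=L^2(\B,dv_\gamma)$, with norm $\|\cdot\|$, and we denote by $P_\gamma$ the orthogonal projection onto the subspace $L^2_a$ of holomorphic functions. For $f\in L^2$, the Hankel operator $H_fg=(I-P_\gamma)(fg)$ is densely defined on $L^2_a$. The commutator $[M_f,P_\gamma]$ is an off-diagonal matrix with entries $H_f$ and $-H_{\bar f}^*$, so its singular values are those of $H_f\oplus H_{\bar f}$.

For a bounded operator $T$, an integer $k\ge0$ and $t>0$, set
\[
s_k(T)=\inf_{\operatorname{rank}F\le k}\|T-F\|,\qquad N(t;T)=\card\{k:s_k(T)>t\}.
\]
Equivalently, $N(t;T)$ is the least codimension of a closed subspace on which $\|Tg\|\le t\|g\|$. The Schatten class $S_p$ is defined by $\sum s_k(T)^p<\infty$.

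Let $d\tau=(1-|z|^2)^{-n-1}dv$ be the invariant measure, and let $D(z,r)$ be the Bergman ball with center $z$ and radius $r$. For a scalar or vector valued function $F$, define
\[
G_r(F)(z)=\inf_{h}\Big(\int_{D(z,r)}|F-h|^2\,d\tau\Big)^{1/2},
\]
where $h$ runs over the holomorphic functions on $D(z,r)$ with values in the same space as $F$. Allowing only constant $h$ gives the local mean oscillation $V_r(F)(z)$.

We first recall what is known. Zhu \cite{Z1}, Xia \cite{X1} and Isralowitz \cite{I} showed, in successively larger ranges, that for $p>\frac{2n}{n+1+\gamma}$ the commutator is in $S_p$ exactly when the Berezin mean oscillation of $f$ is in $L^p(d\tau)$. Isralowitz conjectured that a local criterion holds below this cut-off. Pau \cite{P} confirmed this by proving that $[M_f,P_\gamma]\in S_p$ if and only if $V_r(f)\in L^p(d\tau)$, for all $0<p<\infty$. Xia \cite{X2} treated commutators in symmetrically normed ideals. The function $G_r(f)$ is due to Luecking \cite{Lu}, who used it to study a single Hankel operator on the disc. On the ball, Fang and Xia \cite{FX} characterized the membership of $|H_f|^s$, $0<s\le1$, in symmetrically normed ideals. More recently, the condition $s_k(H_f)=O(1/\rho(k))$, for $\rho$ of regular polynomial growth, has been characterized on planar Bergman spaces and on Fock spaces \cite{BEMN,FWZ,LWX}.

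These results describe sums or regular majorants of the singular values. One would like to know the singular values themselves, for every symbol. The obvious guess is the decreasing rearrangement of $G_r(f)$, but this is wrong: for the indicator of a small ball, $G_r(f)$ has compact support while $H_f$ has infinite rank. On the Hardy space of the disc, the answer is the theorem of Adamyan, Arov and Krein \cite{AAK}, which says that $s_k(H_f)$ is the minimum of $\|H_{fB}\|$ over Blaschke products $B$ with at most $k$ zeros. Our main result is an analogue for the Bergman spaces of the ball.

By a \emph{contractive row} we mean a holomorphic map $\Theta=(\Theta_1,\dots,\Theta_\ell)$ from $\B$ into the closed unit ball of $\C^\ell$, for any $\ell$. Define
\[
\deg\Theta=\int_{\B}(1-|\Theta|^2)^{n+1}\,d\tau,\qquad
\sigma_k(f)=\inf_{\deg\Theta\le k}\ \sup_{z\in\B}G_r(f\Theta)(z).
\]
An automorphism of $\B$ has degree $1$. When $n=1$, the degree of a finite Blaschke product is comparable to the number of its zeros (see Lemmas 4.1 and 4.2).

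\begin{thm}
Let $\gamma>-1$ and $r>0$. There is a positive integer $C=C(n,\gamma,r)$ such that, whenever $f\in L^2$ and $H_f$ is bounded,
\[
s_{Ck}(H_f)\le C\sigma_k(f)\quad\text{and}\quad\sigma_{Ck}(f)\le Cs_k(H_f)\qquad(k=0,1,2,\dots).
\]
The same holds for a bounded commutator $[M_f,P_\gamma]$, with $\sigma_k(f)+\sigma_k(\bar f)$ in place of $\sigma_k(f)$. If $n=1$, the theorem remains true when the infimum defining $\sigma_k$ is taken over Blaschke products with at most $k$ zeros.
\end{thm}

Throughout, an \emph{ideal} $\I$ is a two-sided ideal of compact operators, not assumed to be normed or closed. Membership in $\I$ depends only on the singular values, and is unaffected by repeating each of them $C$ times. Thus, for every ideal, a bounded $H_f$ is in $\I$ if and only if $\operatorname{diag}(\sigma_k(f))\in\I$. Since $\sigma_k(f)$ does not involve $\gamma$, the answer is the same for all weights.

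One ingredient of the proof is the following pair of explicit bounds.

\begin{thm}
There is $C=C(n,\gamma,r)$ such that, if $H_f$ is bounded and $t>0$, then
\[
C^{-1}\tau\{G_r(f)>Ct\}\le N(t;H_f)\le C\int_{\B}\Big(\log_+\frac{C\,G_r(f)}{t}\Big)^n d\tau .
\]
The same holds for a bounded commutator, with $V_r(f)$ in place of $G_r(f)$.
\end{thm}

This is a counterpart of the comparison with diagonal operators that Liu, Wang and Xia \cite{LWX} use on Fock spaces, and the upper bound rests on the same idea of local Taylor expansion. We prove the lower bound with the $\db$ equation, so that no off-diagonal kernel estimate is needed.

With these two theorems we can say exactly how far the criteria of Isralowitz and Pau extend. For $G\ge0$ on $\B$, let $G^*(x)=\inf\{t>0:\tau\{G>t\}\le x\}$, and write $G\in\I$ if $\operatorname{diag}(G^*(k))_{k\ge0}\in\I$. Call $\I$ \emph{stable} if $T\in\I$ implies $T\oplus\frac12T\oplus\frac14T\oplus\cdots\in\I$.

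\begin{thm}
Let $\I$ be an ideal and $f\in L^2$.
\begin{enumerate}
\item[(a)] If $H_f\in\I$, then $G_r(f)\in\I$. If $[M_f,P_\gamma]\in\I$, then $V_r(f)\in\I$.
\item[(b)] If $\I$ is stable, both converses hold. Every quasi-Banach ideal is stable.
\item[(c)] If $\I$ is not stable, both converses fail for some bounded real symbol.
\end{enumerate}
\end{thm}

The case $\I=S_p$ is Pau's theorem together with its version for a single Hankel operator. For holomorphic symbols, the obvious guess turns out to be correct with no regularity assumption. Let $\widetilde\nabla h$ denote the invariant gradient.

\begin{thm}
If $h$ is holomorphic and $u=|\widetilde\nabla h|$ is bounded, then
\[
C^{-1}u^*(k)\le s_k([M_h,P_\gamma])=s_k(H_{\bar h})\le Cu^*(k)\qquad(k\ge1),
\]
where $C$ depends only on $n$ and $\gamma$.
\end{thm}

This sharpens the Schatten class criterion of \cite{AFJP} and, for standard weights, the decay criterion of \cite{BEMN}.

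The paper is arranged as follows. Section 2 fixes a lattice and lists the facts about the ball that we need. In Section 3 we discretize $\|H_fg\|$ and prove Theorem 1.2. Section 4 contains three lemmas on contractive rows. The most important of them produces a row of degree $O(k)$ annihilated by $k$ given functionals. Theorems 1.1, 1.3 and 1.4 are proved in Sections 5, 6 and 7. The last section extends Theorem 1.2 to other domains.

\section{The Bergman lattice}

Let $\varphi_a$ be the involutive automorphism of $\B$ exchanging $0$ and $a$, let $d(a,z)=\tanh^{-1}|\varphi_a(z)|$, and let $k_a$ be the normalized reproducing kernel of $L^2_a$ at $a$. Standard facts about these objects can be found in \cite{Z2}. We write $|\alpha|_B$ for the pointwise length of a form in the Bergman metric. Constants in $\lesssim$ and $\approx$ depend only on $n$, $\gamma$ and $r$. In particular, they never depend on the number of entries of a row or column.

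For locally square integrable $u$, put
\[
\|u\|_*=\inf\{\|u-h\|:h\text{ holomorphic on }\B\}\in[0,\infty].
\]
If $u\in L^2$, then $\|u\|_*=\|(I-P_\gamma)u\|$. If $H_f$ is bounded and $g\in L^2_a$, then approximating $g$ from the domain of $H_f$ shows that $fg-H_fg$ is holomorphic. Since $H_fg\perp L^2_a$, it follows that
\begin{equation}\label{star}
\|H_fg\|=\|fg\|_*.
\end{equation}

\begin{lem}
With $r_1=3r$, the following hold.
\begin{enumerate}
\item[(a)] For each $s>0$, $\tau(D(a,s))$ lies between two positive constants independent of $a$.
\item[(b)] On $D(a,r_1)$, the function $k_a$ has no zeros and $|k_a|^2dv_\gamma\approx d\tau$.
\item[(c)] There is $0<\kappa<1$ such that, if $h$ is holomorphic on $D(a,r_1)$ and vanishes to order at least $m\ge0$ at $a$, then
\[
\sup_{D(a,2r)}|h|^2\lesssim\kappa^{2m}\int_{D(a,r_1)}|h|^2\,d\tau .
\]
\item[(d)] If $u$ and $\db u$ are locally square integrable, then $\|u\|_*\lesssim\big\|\,|\db u|_B\big\|$.
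\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the invariance of $\tau$, and (b) from the identity $|k_a|^2dv_\gamma=c_\gamma(1-|\varphi_a|^2)^{n+1+\gamma}d\tau$. For (c), move $a$ to $0$, bound $h$ on $D(0,5r/2)$ by the mean value inequality, and apply the Schwarz lemma.

For (d) we use Berndtsson's form \cite{B} of the Donnelly--Fefferman estimate. Suppose that $\psi$ is smooth and strictly plurisubharmonic on $\B$, that $-e^{-\psi}$ and $\phi$ are plurisubharmonic, and that $0<\delta<1$. Then every $\db$-closed $(0,1)$-form $\alpha$ for which the right side below is finite equals $\db w$ for some $w$ with
\[
\int|w|^2e^{\delta\psi-\phi}\,dv\le C_\delta\int|\alpha|^2_{i\partial\db\psi}\,e^{\delta\psi-\phi}\,dv .
\]
Take $\psi=-\log(1-|z|^2)$, $\delta>-\gamma$, $\phi=(\gamma+\delta)\psi$ and $\alpha=\db u$. Then $e^{\delta\psi-\phi}=(1-|z|^2)^\gamma$, and $u-w$ is holomorphic.
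\end{proof}

Fix a maximal set $\{z_j\}$ of points at mutual distance at least $r/4$. The balls $D(z_j,r/4)$ cover $\B$, and the balls $D(z_j,r/8)$ are disjoint. By Lemma 2.1(a), for each $s$ the number of lattice points in a ball of radius $s$ is bounded. Hence the balls $D(z_j,s)$ have bounded overlap. Also, by greedy coloring, for each $R$ the lattice is a finite union of $R$-separated sets.

The functions $G_r(F)$ and $V_r(F)$ are lower semicontinuous by a normal families argument, and $G_r(F)^2=\sum_iG_r(F_i)^2$. Inclusion of balls gives
\begin{equation}\label{sand}
G_{r/2}(F)(z_j)\le G_r(F)(z)\le G_{2r}(F)(z_j)\qquad(z\in D(z_j,r/4)).
\end{equation}
If $h$ is bounded and holomorphic on $D=D(a,s)$, then multiplying or dividing an approximant by $h$ gives
\begin{equation}\label{mult}
\inf_D|h|\cdot G_s(F)(a)\le G_s(Fh)(a)\le\sup_D|h|\cdot G_s(F)(a).
\end{equation}
The second inequality also holds for vector valued $h$, both for the product of a row $F$ with a column $h$ and for the tensor product $F\otimes h$.

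\begin{lem}
We have $\max\{G_r(f),G_r(\bar f)\}\le V_r(f)\le2G_r(f)+G_r(\bar f)$.
\end{lem}

\begin{proof}
The first inequality is clear. For the second we may work at $0$. In $L^2(D(0,r),d\tau)$, write $f=h_1+u_1=\bar h_2+u_2$, where $h_1,h_2$ are holomorphic and $u_1,u_2$ have norms $G_r(f)(0)$ and $G_r(\bar f)(0)$. Since $\tau$ is radial,
\[
u_2-u_1=(h_1-h_1(0))+(h_1(0)-\bar h_2)
\]
is an orthogonal sum. So the norm of $h_1-h_1(0)$ is at most that of $u_2-u_1$, and the constant $h_1(0)$ gives the bound.
\end{proof}

\section{Discretization of the norm $\|H_fg\|$}

The only properties of the ball used in this section are Lemmas 2.1 and 2.2. The first lemma is a form of Luecking's decomposition \cite{Lu}.

\begin{lem}
For locally square integrable $u$,
\[
\sum_jG_{2r}(u/k_{z_j})(z_j)^2\lesssim\|u\|_*^2\lesssim\sum_jG_{r/2}(u/k_{z_j})(z_j)^2 .
\]
\end{lem}

\begin{proof}
By Lemma 2.1(b), for $s\le r_1$ the number $G_s(u/k_a)(a)$ is comparable to the distance from $u$ to the holomorphic functions in $L^2(D(a,s),dv_\gamma)$. The first inequality now follows from bounded overlap.

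For the second, let $h_j$ attain this distance on $D(z_j,r/2)$. Put $\psi_j=(r/3-d(\cdot,z_j))_+$ and $\chi_j=\psi_j/\sum_i\psi_i$. Since $\sum_i\psi_i\ge r/12$, we have $|\db\chi_j|_B\lesssim1$. The function $w=\sum\chi_jh_j$ satisfies
\[
u-w=\sum_j\chi_j(u-h_j),\qquad\db w=\sum_j(h_j-u)\,\db\chi_j .
\]
By Lemma 2.1(d) and bounded overlap,
\[
\|u\|_*^2\lesssim\|u-w\|^2+\big\|\,|\db w|_B\big\|^2\lesssim\sum_j\int_{D(z_j,r/2)}|u-h_j|^2\,dv_\gamma .\qedhere
\]
\end{proof}

\begin{lem}
Let $F$ be a row of locally square integrable functions, and let $g$ be a column of functions in $L^2_a$ that vanish to order at least $m_j\ge0$ at each $z_j$. Then
\[
\|Fg\|_*\lesssim\|g\|\,\sup_j\kappa^{m_j}G_{r/2}(F)(z_j).
\]
\end{lem}

\begin{proof}
By \eqref{mult} and Lemma 2.1(b),(c), applied to the entries of $g/k_{z_j}$,
\[
G_{r/2}(Fg/k_{z_j})(z_j)^2\lesssim\kappa^{2m_j}G_{r/2}(F)(z_j)^2\int_{D(z_j,r_1)}|g|^2\,dv_\gamma .
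\]
Sum over $j$ and use Lemma 3.1.
\end{proof}

In particular, $H_f$ is bounded if $G_r(f)$ is bounded. We next construct test functions.

\begin{lem}
There is $R=R(n,\gamma,r)$ with the following property. For every finite $R$-separated set $S$, there is a linear map $c\mapsto g_c$ from $\C^S$ to $L^2_a$ such that $\|g_c\|\le|c|$ and the numbers
\[
\epsilon_a(c)=\sup_{D(a,2r)}|g_c/k_a-c_a|\qquad(a\in S)
\]
satisfy $|\epsilon(c)|\le\frac12|c|$ in the Euclidean norm. Moreover, there is $\xi\in L^2_a$ with $\|\xi\|^2\le4\card S$ and $|\xi|\ge|k_a|$ on $D(a,2r)$ for every $a\in S$.
\end{lem}

\begin{proof}
Let $R>4r_1$ and $\chi_a=\min\{1,(2-4d(\cdot,a)/R)_+\}$. These functions vanish outside the disjoint balls $D(a,R/2)$, equal $1$ on $D(a,r_1)$, and satisfy $|\db\chi_a|_B\lesssim1/R$. Put
\[
\psi_c=\sum_{a\in S}c_a\chi_ak_a,\qquad g_c=P_\gamma\psi_c .
\]
Then $\|g_c\|\le\|\psi_c\|\le|c|$, and Lemma 2.1(d) gives $\|g_c-\psi_c\|\lesssim|c|/R$. On $D(a,r_1)$, the function $(g_c-\psi_c)/k_a=g_c/k_a-c_a$ is holomorphic. Hence Lemma 2.1(b),(c) yields $|\epsilon(c)|\lesssim|c|/R$, and we fix $R$ large enough.

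Each $\epsilon_a$ is a seminorm. So $c\mapsto(1+\epsilon_a(c))_{a\in S}$ is a contraction of $\C^S$ with constant $\frac12$. Its fixed point satisfies $|c|\le2(\card S)^{1/2}$, and $|g_c/k_a|\ge c_a-\epsilon_a(c)=1$ on $D(a,2r)$. Take $\xi=g_c$.
\end{proof}

From now on, the lattice is split into $M$ sets, each $R$-separated, where $M$ depends only on $n,\gamma,r$.

\begin{lem}
There is $L=L(n,\gamma,r)\ge1$ such that, for bounded $H_f$ and $t>0$,
\[
\card\{j:G_{2r}(f)(z_j)>Lt\}\le M\,N(t;H_f).
\]
\end{lem}

\begin{proof}
Suppose not. Then there is a finite $R$-separated set $S$ of lattice points, with $\card S>N(t;H_f)$, on which $G_{2r}(f)>Lt$. By counting dimensions, there is $c\ne0$ with $\|H_fg_c\|\le t\|g_c\|$. Now \eqref{star}, Lemma 3.1, \eqref{mult} and Lemma 3.3 give
\[
t^2|c|^2\gtrsim\sum_{a\in S}G_{2r}(fg_c/k_a)(a)^2\ge L^2t^2\sum_{a\in S}(|c_a|-\epsilon_a(c))_+^2\ge\tfrac14L^2t^2|c|^2 .
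\]
This is impossible when $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
The lower bound follows from Lemma 3.4 and \eqref{sand}. For the upper bound, put $a_j=G_{r/2}(f)(z_j)$, and let $m_j$ be the least nonnegative integer with $\kappa^{m_j}a_j\le t$. Then $m_j\lesssim\log_+(2a_j/t)$. By Lemma 3.2, $\|H_fg\|\lesssim t\|g\|$ whenever $g$ vanishes to order $m_j$ at each $z_j$. By \eqref{sand}, the number of linear conditions imposed on $g$ is at most
\[
\sum_jm_j^n\lesssim\int_{\B}\big(\log_+(2G_r(f)/t)\big)^n\,d\tau .
\]
Rescaling $t$ gives the claim. For the commutator, use Lemma 2.2 and the identity $N(t;[M_f,P_\gamma])=N(t;H_f)+N(t;H_{\bar f})$.
\end{proof}

\section{Important lemmas on contractive rows}

We first show that multiplication by a row of finite degree is surjective up to a controlled defect.

\begin{lem}
Let $\Theta$ be a contractive row of finite degree. There is a closed subspace of $L^2_a$, of codimension $\lesssim\deg\Theta$, in which every element has the form $g=\Theta h$ for a column $h$ of functions in $L^2_a$ with $\|h\|^2\le2\|g\|^2$.
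\end{lem}

\begin{proof}
Put $\eta=1-|\Theta|^2$. The map $\Psi=\Theta\circ\varphi_z$ is bounded by $1$, so Parseval's identity on the $m$-th coordinate disc gives $|\Psi(0)|^2+|\partial_m\Psi(0)|^2\le1$. By invariance of the metric,
\[
\sum_i|\db\,\overline{\Theta_i}|_B^2\lesssim\eta .
\]
Let $M_\Theta h=\Theta h$ and $Y=M_\Theta M_\Theta^*$. The entries of $M_\Theta^*g$ are $P_\gamma(\overline{\Theta_i}g)$. Hence, by Lemma 2.1(d),
\[
\|g\|^2-\langle Yg,g\rangle=\int\eta|g|^2\,dv_\gamma+\sum_i\|\overline{\Theta_i}g\|_*^2\lesssim\int\eta|g|^2\,dv_\gamma .
\]
Let $W$ be the spectral subspace of $Y$ for $[0,\frac12]$. Every unit vector $g\in W$ has $\int\eta|g|^2dv_\gamma\gtrsim1$, and so $\int\eta^{n+1}|g|^2dv_\gamma\gtrsim1$ by Jensen's inequality. Any orthonormal family $\{g_i\}$ in $L^2_a$ satisfies $\sum|g_i(z)|^2\le(1-|z|^2)^{-n-1-\gamma}$. Summing over an orthonormal basis of $W$ therefore gives $\dim W\lesssim\deg\Theta$. For $g\in W^\perp$, take $h=M_\Theta^*(Y|_{W^\perp})^{-1}g$.
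\end{proof}

The next lemma bounds the degree by an algebraic quantity. It is an analogue, for the Drury--Arveson space, of Lieb's Sobolev inequality for orthonormal functions \cite{Lieb}. The proof adapts Rumin's method \cite{Ru}.

\begin{lem}
Suppose that $\Theta$ and $e$ are holomorphic rows on $\B$, that $e$ has $J$ entries, and that
\[
1-\Theta(z)\Theta(w)^*=(1-z\cdot w)\,e(z)e(w)^* .
\]
Then $\Theta$ is contractive and $\deg\Theta\le4^{n+1}n!\,J$.
\end{lem}

\begin{proof}
Taking $w=z$ shows that $|\Theta|\le1$ and $\deg\Theta=\int|e|^{2n+2}dv$. Let $\mathcal H$ be the Hilbert space with reproducing kernel $(1-z\cdot w)^{-1}$. Homogeneous polynomials of different degrees are orthogonal in $\mathcal H$, and those of degree $j$ satisfy $\|p\|_{\mathcal H}^2=\binom{j+n}{n}\int|p|^2dv$. The kernel
\[
\frac1{1-z\cdot w}-e(z)e(w)^*=\frac{\Theta(z)\Theta(w)^*}{1-z\cdot w}
\]
is positive. Consequently $ec\in\mathcal H$ and $\|ec\|_{\mathcal H}\le|c|$ for every column $c\in\C^J$.

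Let $e^{(l)}$ be $e$ with its Taylor terms of degree less than $l$ removed. The polynomials of degree less than $l$ in $\mathcal H$ have reproducing kernel $\sum_{j<l}(z\cdot w)^j$. So $|(e(z)-e^{(l)}(z))c|\le\sqrt l\,|c|$ for all $c$, that is, $|e-e^{(l)}|\le\sqrt l$. Thus $|e^{(l)}(z)|\ge\frac12|e(z)|$ whenever $l\le\frac14|e(z)|^2$. Since $\sum_{l=0}^j\binom{l+n-1}{n-1}=\binom{j+n}{n}\ge(j+1)^n/n!$, we conclude that
\[
J\ge\sum_i\|e_i\|_{\mathcal H}^2=\int\sum_{l\ge0}\binom{l+n-1}{n-1}|e^{(l)}|^2\,dv\ge\frac1{n!}\int\Big(\frac{|e|^2}4\Big)^{n+1}dv .\qedhere
\]
\end{proof}

Call a linear functional on $H^\infty(\B)$ \emph{admissible} if it is continuous along bounded, pointwise convergent sequences. Fisher and Micchelli \cite{FM} used Pick's theorem to construct an odd map from the sphere $S^{2k+1}$ into the Blaschke products with at most $k$ zeros, continuous for locally uniform convergence. By the Borsuk--Ulam theorem, any $k$ admissible functionals on the disc therefore annihilate some such product. The following lemma is our substitute in several variables.

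\begin{lem}
Given $k$ admissible functionals, there is a contractive row $\Theta$ with $\deg\Theta\lesssim k$ whose entries are annihilated by all of them.
\end{lem}

\begin{proof}
For $k=0$ take $\Theta=1$. Otherwise let $m\ge0$ be the least integer with $q:=\binom{m+n}{n}\ge k$, so that $q\le(n+1)k$. Adding zero functionals, arrange the given ones in a column $\Lambda$ of length $q$. For a row $F$, write $\Lambda F$ for the matrix obtained by applying each functional to each entry.

Let $\theta$ be the row of the $q$ monomials of degree at most $m$, scaled so that $\theta(z)\theta(w)^*=\frac1{m+1}\sum_{j=0}^m(z\cdot w)^j$. Then
\begin{equation}\label{theta}
\frac{1-\theta(z)\theta(w)^*}{1-z\cdot w}=\sum_{j<m}\frac{m-j}{m+1}(z\cdot w)^j=e_0(z)e_0(w)^*,
\end{equation}
where $e_0$ is a row of at most $q$ scaled monomials.

Let $\mathcal K$ be the set of complex $q\times nq$ matrices of operator norm at most $1$. For $A\in\mathcal K$, put $D_A=(I-A^*A)^{1/2}$ and $D_{A^*}=(I-AA^*)^{1/2}$. With $Z(z)=(z_1I_q,\dots,z_nI_q)$, define
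\[
E_A(z)=-D_{A^*}(I-Z(z)A^*)^{-1},\qquad\Psi_A(z)=A+E_A(z)Z(z)D_A .
\]
Since $\|Z(z)\|=|z|<1$, these are holomorphic in $z$ and jointly continuous on $\mathcal K\times\B$. By definition,
\[
\big(E_AZ,\ I\big)\begin{pmatrix}A^*&D_A\\-D_{A^*}&A\end{pmatrix}=\big(E_A,\ \Psi_A\big).
\]
The square matrix here is unitary, and $Z(z)Z(w)^*=(z\cdot w)I$. Hence
\begin{equation}\label{psi}
I-\Psi_A(z)\Psi_A(w)^*=(1-z\cdot w)E_A(z)E_A(w)^* .
\end{equation}
By \eqref{theta} and \eqref{psi}, the row $\theta\Psi_A$ satisfies the hypothesis of Lemma 4.2 with $e=(e_0,\theta E_A)$. So it is contractive and has degree $\lesssim k$, for every $A\in\mathcal K$.

It remains to find a zero of $\Phi(A)=\Lambda(\theta\Psi_A)$. This is a $q\times nq$ matrix, and it depends continuously on $A\in\mathcal K$ by admissibility. Suppose first that $\Lambda\theta$ is invertible. Replacing $\Lambda$ by $(\Lambda\theta)^{-1}\Lambda$, we may assume that $\Lambda\theta=I$. If $\Phi$ had no zero, Brouwer's theorem would give $A\in\mathcal K$ with
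\[
A=-\Phi(A)/\|\Phi(A)\| .
\]
Then $\|A\|=1$, and we can choose a unit vector $x$ with $|Ax|=1$. For this vector $D_Ax=0$, so $\Psi_A(z)x=Ax$ for all $z$. Therefore $\Phi(A)x=(\Lambda\theta)Ax=Ax\ne0$, which contradicts the last display.

In general, let $\Lambda_0$ be the column of scaled Taylor coefficient functionals with $\Lambda_0\theta=I$. For small $\varepsilon>0$ the matrix $(\Lambda+\varepsilon\Lambda_0)\theta$ is invertible. So $(\Lambda+\varepsilon\Lambda_0)(\theta\Psi_{A_\varepsilon})=0$ for some $A_\varepsilon\in\mathcal K$. Any limit point of $A_\varepsilon$ as $\varepsilon\to0$ is a zero of $\Phi$.
\end{proof}

\section{Proof of Theorem 1.1}

Let $\deg\Theta\le k$. For $g=\Theta h$ in the subspace given by Lemma 4.1, we apply \eqref{star}, Lemma 3.2 with $m_j=0$, and \eqref{sand} to get
\[
\|H_fg\|=\|(f\Theta)h\|_*\lesssim\|g\|\,\sup_zG_r(f\Theta)(z).
\]
This subspace has codimension $\lesssim k$, so $s_{Ck}(H_f)\le C\sigma_k(f)$.

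For the other inequality, fix $t>s_k(H_f)$. Let $X\subset L^2_a$ be a closed subspace of codimension at most $k$ on which $\|H_fg\|\le t\|g\|$. By Lemma 3.4, the set
\[
S=\{z_j:G_{2r}(f)(z_j)>Lt\}
\]
has at most $Mk$ points. We will build a row of degree $\lesssim k$ as a product of two factors. The first makes the local distances on $S$ small on average, and the second makes each of them small.

Split $S$ into $R$-separated sets $S_1,\dots,S_M$, and let $\xi_l$ be the function that Lemma 3.3 provides for $S_l$. The requirement that $b\xi_l\in X$ for all $l$ consists of at most $Mk$ linear conditions on $b\in H^\infty$. They are admissible by dominated convergence. So Lemma 4.3 gives a contractive row $\Theta$ with $\deg\Theta\lesssim k$ and $\Theta_i\xi_l\in X$ for all $i$ and $l$. By \eqref{mult}, Lemma 3.1 and \eqref{star},
\[
\sum_{a\in S_l}G_{2r}(f\Theta_i)(a)^2\le\sum_{a\in S_l}G_{2r}(f\Theta_i\xi_l/k_a)(a)^2\lesssim\|H_f(\Theta_i\xi_l)\|^2\le t^2\|\Theta_i\xi_l\|^2 .
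\]
Sum over $i$ and $l$. Since $\sum_i|\Theta_i|^2\le1$ and $\sum_l\|\xi_l\|^2\le4Mk$, we obtain
\begin{equation}\label{avg}
\sum_{a\in S}G_{2r}(f\Theta)(a)^2\lesssim t^2k .
\end{equation}

For $a\in S$, put $x_a=G_{2r}(f\Theta)(a)/t$, and let $m_a$ be the least nonnegative integer with $(\tanh2r)^{m_a}x_a\le1$. Then $m_a^n\lesssim(\log_+2x_a)^n\lesssim x_a^2$. By \eqref{avg}, vanishing to order $m_a$ at every $a\in S$ amounts to $\lesssim k$ admissible conditions. A second application of Lemma 4.3 gives a contractive row $\Theta'$ with this vanishing and with $\deg\Theta'\lesssim k$. By the Schwarz lemma,
\[
|\Theta'|\le|\varphi_a|^{m_a}\le(\tanh2r)^{m_a}\quad\text{on }D(a,2r).
\]

Let $\Xi=\Theta\otimes\Theta'$. Since $1-|\Xi|^2\le(1-|\Theta|^2)+(1-|\Theta'|^2)$, we have $\deg\Xi\lesssim k$. By \eqref{mult}, $G_{2r}(f\Xi)\le t$ on $S$, and $G_{2r}(f\Xi)\le G_{2r}(f)\le Lt$ at the other lattice points. So \eqref{sand} gives $\sup G_r(f\Xi)\le Lt$. Letting $t$ decrease to $s_k(H_f)$ proves that $\sigma_{Ck}(f)\le Cs_k(H_f)$.

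The statement about commutators follows from
\[
s_{2k}([M_f,P_\gamma])\le\max\{s_k(H_f),s_k(H_{\bar f})\}\le s_k([M_f,P_\gamma]).
\]

Now let $n=1$. If $B$ is a Blaschke product with $J$ zeros, then $(1-B(z)\overline{B(w)})/(1-z\bar w)$ is the reproducing kernel of the $J$-dimensional space $H^2\ominus BH^2$. So $\deg B\le16J$ by Lemma 4.2, and the first inequality holds for the restricted infimum. For the second, use the result of Fisher and Micchelli in place of both applications of Lemma 4.3. Then $\Xi$ is a Blaschke product with $\lesssim k$ zeros. \hfill$\square$

\section{Proof of Theorem 1.3}

We use the following principle: if $T\in\I$ and $N(Ct;T')\le CN(t;T)$ for all $t>0$, then $T'\in\I$. Indeed, the singular values of $T'$ are then dominated by those of a finite direct sum of copies of $CT$.

Let $G$ be $G_r(f)$ or $V_r(f)$, and put $T_G=\operatorname{diag}(G^*(k))_{k\ge0}$. Then $N(t;T_G)=\lceil\tau\{G>t\}\rceil$. So (a) follows from the lower bound in Theorem 1.2.

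For an operator $T$, let $T^{(n)}=\bigoplus_\alpha2^{-|\alpha|}T$, where $\alpha$ runs over all multi-indices of length $n$. If $\I$ is stable, then $n$ applications of the definition show that $T\in\I$ implies $T^{(n)}\in\I$. Counting multi-indices gives
\begin{equation}\label{count}
\sum_k\Big(\log_+\frac{s_k(T)}t\Big)^n\lesssim N(t;T^{(n)})\lesssim\sum_k\Big(\log_+\frac{2s_k(T)}t\Big)^n .
\end{equation}
If $G\in\I$, then $G$ is bounded, and so is the corresponding Hankel operator or commutator. The integral in Theorem 1.2 is at most $\sum_k(\log_+(CG^*(k)/t))^n$, which is $\lesssim N(t/C;T_G^{(n)})$ by \eqref{count}. This proves both converses for stable ideals.

By the Aoki--Rolewicz theorem, a quasi-Banach ideal has an equivalent quasi-norm whose $p$-th power is subadditive, for some $p>0$. Since $\sum2^{-jp}<\infty$, the series defining $\bigoplus_j2^{-j}T$ converges in the ideal. This completes (b).

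For (c), choose $T\in\I$ with $\bigoplus_j2^{-j}T\notin\I$, so that $T^{(n)}\notin\I$. Put $a_j=s_j(T)$. Choose points $\zeta_j\in\partial\B$ with pairwise disjoint Euclidean neighborhoods $U_j$, and let $\Pi_j=\{z\in\B:\operatorname{Re}z\cdot\zeta_j<0\}$. If $w$ is a positive multiple of $\zeta_j$ and $z\in\Pi_j$, then
\[
|1-\varphi_w(z)\cdot w|=\frac{1-|w|^2}{|1-z\cdot w|}\le1-|w|^2 .
\]
So we can pick such a point $w_j$ close enough to $\zeta_j$ that both $\varphi_{w_j}(\Pi_j)$ and $D(w_j,2r)$ lie in $U_j$. Define
\[
f=\sum_ja_j\chi_{D(w_j,r/2)} .
\]
Then $G_r(f)\le V_r(f)\lesssim\sum_ja_j\chi_{D(w_j,2r)}$, so both functions are in $\I$.

Suppose that $\Theta$ is a contractive row with $\sup G_r(f\Theta)\le t$. Fix $j$ with $a_j>0$, and let $h$ be the best holomorphic approximant to $f\Theta$ on $D(w_j,r)$. Its $L^2(d\tau)$ norm on $D(w_j,r)\setminus D(w_j,r/2)$ is at most $t$. The spherical means of $|h\circ\varphi_{w_j}|^2$ increase, so the norm of $h$ on $D(w_j,r/2)$ is $\lesssim t$. The same is then true of $a_j\Theta$, and hence $|\Theta|\le C_1t/a_j$ on $D(w_j,r/4)$.

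Put $L_j=\log_+(a_j/C_1t)$. Since $|\Theta|\le1$, the three circles theorem on complex lines through $0$ gives
\[
\log|\Theta(\varphi_{w_j}(z))|\le-cL_j(1-|z|^2)\qquad(z\in\B),
\]
with $c=c(r)>0$. The ball $\{z:L_j(1-|z|^2)\ge1\}$ has $\tau$-measure $(L_j-1)_+^n$, and half of it lies in $\Pi_j$. The sets $\varphi_{w_j}(\Pi_j)$ are disjoint, so \eqref{count} gives
\[
\deg\Theta\gtrsim\sum_j(L_j-1)_+^n\gtrsim N(2eC_1t;T^{(n)}).
\]

If $k=N(t;H_f)$ is finite, Theorem 1.1 provides a row with $\deg\Theta\le Ck$ and $\sup G_r(f\Theta)\le2Ct$. Therefore $N(C_2t;T^{(n)})\lesssim N(t;H_f)$ for all $t>0$. It follows that $H_f\notin\I$, and so $[M_f,P_\gamma]\notin\I$. \hfill$\square$

\begin{rem}
This example attains the upper bound in Theorem 1.2, up to constants, for any prescribed sequence $a_j\downarrow0$. The symbols in Theorem 1.4 attain the lower bound.
\end{rem}

\section{The case of holomorphic symbols}

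We now prove Theorem 1.4. Take $r=1$, and recall that $u(z)=|\nabla(h\circ\varphi_z)(0)|$. Write $\nu(t)=\tau\{u>t\}$ and $N(t)=N(t;[M_h,P_\gamma])$. The Cauchy estimates and integration along geodesics give
\[
u(z)\lesssim V_1(h)(z)\lesssim\sup_{D(z,1)}u .
\]
So the commutator is bounded, and $\nu(Ct)\le CN(t)$ by Theorem 1.2. We need a reverse inequality and a doubling property of $u^*$.

Let $A_\rho\phi(z)$ be the $\tau$-average of $\phi$ over $D(z,\rho)$. This operator has a symmetric kernel and is a contraction on every $L^p(d\tau)$, $1\le p\le\infty$. The function $\omega=(1-|z|^2)^{n/4}$ satisfies
\[
\omega(\varphi_z(w))=\omega(z)\,\omega(w)\,|1-z\cdot w|^{-n/2},
\]
and the spherical means of the last factor are uniformly bounded \cite[Theorem 1.12]{Z2}. Hence $A_\rho\omega\lesssim(A_\rho\omega)(0)\,\omega$, where $(A_\rho\omega)(0)\to0$ as $\rho\to\infty$. By Schur's test and interpolation with $L^\infty$, we can fix $\rho$ so that $A_\rho$ has norm at most $\frac12$ on $L^{n+1}(d\tau)$.

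For $F=h\circ\varphi_z$, the function $\log|\nabla F|$ is plurisubharmonic, and
\[
(1-|w|^2)|\nabla F(w)|\le|\widetilde\nabla F(w)|=u(\varphi_z(w)).
\]
Averaging over $D(0,\rho)$ gives
\begin{equation}\label{sub}
\log u\le A_\rho(\log u)+b,\qquad b=\log\cosh^2\rho .
\end{equation}
Suppose that $\nu(t)<\infty$, and let $\phi=\log_+(u/t)$. Then $\phi\in L^{n+1}(d\tau)$ because $u$ is bounded, and $\phi\le A_\rho\phi+b\chi_{\{u>t\}}$ by \eqref{sub}. Taking norms, we get
\begin{equation}\label{moment}
\int\phi^{n+1}\,d\tau\le(2b)^{n+1}\nu(t).
\end{equation}
Chebyshev's inequality now gives $\nu(e^{4b}t)\le\frac12\nu(t)$. Thus $u^*(x)\le e^{4b}u^*(2x)$ for all $x>0$.

For $w\in D(z,1)$, \eqref{sub} also gives $\log(u(w)/t)-b\le A_\rho\phi(w)\lesssim A_{\rho+1}\phi(z)$. So $\log_+(V_1(h)/C_1t)\lesssim A_{\rho+1}\phi$ for some constant $C_1$. By Theorem 1.2, H\"older's inequality and \eqref{moment},
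\[
N(Ct)\lesssim\int\phi^n\,d\tau\lesssim\nu(t).
\]
The two inequalities between $N$ and $\nu$, together with the doubling property, show that for $k\ge1$,
\[
s_k([M_h,P_\gamma])\lesssim u^*(k/C)\lesssim u^*(k)\lesssim u^*(Ck)\lesssim s_k([M_h,P_\gamma]).
\]
Since $H_h=0$, these are also the singular values of $H_{\bar h}$. \hfill$\square$

\section{The case of other domains}

A bounded domain $\Omega\subset\C^n$ has \emph{bounded intrinsic geometry} \cite{Zi} if it carries a complete K\"ahler metric with the following two properties. The sectional curvature is bounded and the injectivity radius is positive. There is a function of bounded gradient whose Levi form is uniformly comparable to the metric. Bounded homogeneous domains, bounded convex domains, strongly pseudoconvex domains, and pseudoconvex domains of finite type in $\C^2$ are examples.

On such a domain we use the unweighted Bergman space, and we let $d$ and $\tau$ be the distance and volume of the Bergman metric. Symbols are functions $f\in L^2(\Omega)$ for which $H_f$ is densely defined. For statements about commutators we assume this of $f$ and $\bar f$, and we read the commutator as $H_f\oplus H_{\bar f}$.

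Zimmer \cite{Zi} characterized the bounded and the compact Hankel operators on these domains. Schatten class criteria for restricted ranges of $p$ were obtained by Zheng \cite{Zh} on bounded symmetric domains, and by Li and Luecking \cite{LL} on strongly pseudoconvex domains.

\begin{thm}
Let $\Omega$ have bounded intrinsic geometry. For all sufficiently small $r>0$, Theorem 1.2 and parts (a) and (b) of Theorem 1.3 hold on $\Omega$, with constants depending on $\Omega$ and $r$. In particular, for every $0<p<\infty$, we have $H_f\in S_p$ if and only if $G_r(f)\in L^p(d\tau)$, and $H_f,H_{\bar f}\in S_p$ if and only if $V_r(f)\in L^p(d\tau)$.
\end{thm}

\begin{proof}
It is enough to replace Lemmas 2.1 and 2.2. We use the following results from \cite[Sections 2 and 3]{Zi}, where $K$ is the Bergman kernel.
\begin{enumerate}
\item[(i)] The Bergman metric is complete, with bounded sectional curvature and positive injectivity radius.
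\item[(ii)] We have $K(z,z)\,dv\approx d\tau$. Also, $|K(z,a)|^2\approx K(z,z)K(a,a)$ when $d(z,a)$ is below a fixed constant.
\item[(iii)] There are $C_1>1$ and holomorphic embeddings $\Phi_a:\B\to\Omega$, with $\Phi_a(0)=a$, that pull the Bergman metric back to a metric uniformly comparable to the Euclidean one. For $s<1/C_1$, they satisfy $D(a,s/C_1)\subset\Phi_a(s\B)\subset D(a,C_1s)$.
\item[(iv)] Every $\db$-closed $(0,1)$-form $\alpha$ with $|\alpha|_B\in L^2(\Omega)$ equals $\db w$ for some $w$ with $\|w\|\lesssim\|\,|\alpha|_B\|$.
\end{enumerate}
Take $r_1=8C_1^2r$, with $r$ small. Then (i), (ii) and (iv) give parts (a), (b) and (d) of Lemma 2.1. Part (c), with $\kappa=\frac12$, follows from the mean value inequality and the Schwarz lemma in the chart $\Phi_a$, since $D(a,2r)\subset\Phi_a(2C_1r\B)$ and $\Phi_a(8C_1r\B)\subset D(a,r_1)$. The proof of Lemma 2.2, carried out on $C_1r\B$ with Lebesgue measure, gives
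\[
V_r(f)\lesssim G_{r'}(f)+G_{r'}(\bar f),\qquad r'=C_1^2r .
\]
Section 3 and the proofs of Theorem 1.3(a),(b) now apply unchanged, except that the lower bound for commutators is deduced from the one for Hankel operators at radius $r'$.

Finally, $G_r(f)\in L^p(d\tau)$ implies, by \eqref{sand}, that $G_{r/2}(f)$ is bounded on the lattice. Then $H_f$ is bounded by Lemma 3.2. The Schatten class criteria follow by integrating the bounds of Theorem 1.2 against $t^{p-1}dt$.
\end{proof}

We have not proved Theorem 1.1 on these domains. Lemmas 4.2 and 4.3 rely on the kernel $(1-z\cdot w)^{-1}$, and we do not know what should replace it.

\end{document}
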